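# Canonizing Graphs of Small Treewidth in Parameterized Logspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute a canonical labeling of an $n$-vertex graph of treewidth $k$ in deterministic space $f(k)+O(\log n)$, where the constant in front of $\log n$ does not depend on $k$. So one algorithm gives both the fixed-parameter tractability of isomorphism proved by Lokshtanov, Pilipczuk, Pilipczuk and Saurabh and the logspace bound of Elberfeld and Schweitzer. This answers a question of Das, Enduri and Reddy, which they left open even for the feedback vertex set number. An algorithm with so little space cannot store a separator. We therefore consider all ways of sweeping a small separator through the graph at once, and rank each vertex by the earliest moment at which a sweep can reach it. The ranks define an isomorphism-invariant decomposition, and each rank can be computed independently of the others.

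**Keywords:** graph isomorphism, canonical labeling, treewidth, parameterized logspace

## 1 Introduction

A tree decomposition of a graph $G$ is a tree whose nodes carry vertex sets, called bags, such that every edge lies in a bag and the bags containing any given vertex form a non-empty subtree. Its width is the largest bag size minus one, and the treewidth of $G$ is the least possible width. A canonical labeling numbers the vertices of every graph so that isomorphic graphs become identical. A problem with parameter $k$ is in parameterized logspace (para-L) if it can be solved in space $f(k)+O(\log n)$ for a computable $f$. Such an algorithm uses logarithmic space for each fixed $k$, and it also runs in fixed-parameter time $2^{O(f(k))}n^{O(1)}$.

Bodlaender [1] decided isomorphism of graphs of treewidth $k$ in time $n^{O(k)}$. This has been improved along two lines. One starts with Lindell's logspace algorithm for trees [20] and passes through [12, 9]. It ends with the theorem of Elberfeld and Schweitzer [11] that canonization is in logspace for each fixed $k$. Their space bound has the form $f(k)\cdot\log n$. The other line leads to the $2^{O(k^5\log k)}n^5$ time algorithm of Lokshtanov, Pilipczuk, Pilipczuk and Saurabh [21], which uses polynomial space.

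Chandoo [5] obtained canonization in para-L for circular-arc graphs, with the size of an obstacle set as the parameter. Krawczyk [17] later gave a polynomial-time isomorphism test for that class. Das, Enduri and Reddy [8] took up the study of isomorphism in para-L and in parameterized circuit classes. They asked whether the two results for treewidth can be matched by a parameterized parallel algorithm. They treated the vertex cover number, and listed membership in para-L as open already for the feedback vertex set number.

Our main result settles these questions.

**Theorem 1.** *There are a computable function $f$ and a deterministic algorithm that computes a canonical labeling of every $n$-vertex graph of treewidth $k$ in space $f(k)+O(\log n)$.*

Hence isomorphism parameterized by treewidth lies in para-L, and so in para-AC$^1$. For each fixed $k$ this is optimal in the sense that tree isomorphism is complete for logspace [15]. We do not improve the running time of [21]. The theorem is incomparable with that of [5], since circular-arc graphs can have large treewidth.

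The invariant decompositions of [11, 21] are built from the top down, each separator being computed from the previous one. Writing down a separator takes about $k\log n$ bits, which is too much here. Our main new idea is a different invariant decomposition. It is read off from one number per vertex, and each number is the optimum of a finite-state problem. To solve these problems we first need some tree decomposition, not necessarily an invariant one, and we construct this in para-L as well.

Section 2 fixes notation. Section 3 explains how the levels of a recursion can share their memory, and reduces canonization to the computation of an invariant choice decomposition. Section 4 computes an arbitrary tree decomposition and Section 5 the invariant one. Three supporting proofs are in the Appendix.

## 2 Preliminaries

Graphs are finite and simple, vertices have names of $O(\log n)$ bits, and $k\ge1$. Constants hidden by $O(\cdot)$ are absolute. A quantity is *bounded* if it is at most a computable function of $k$. As in [5], an object associated with graphs is *label-independent* if every isomorphism carries the object of one graph to the object of the other.

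For a vertex set $B$, let $N(B)$ be the set of vertices outside $B$ with a neighbor in $B$, and let $N[B]=B\cup N(B)$. Connected sets are non-empty. The function $|N(\cdot)|$ is submodular. On a non-empty family of sets closed under union and intersection, a submodular function has a *least minimizer*, which is contained in all other minimizers.

A *separation* is a pair $(P,Q)$ with $P\cup Q=V(G)$ such that each edge lies inside $P$ or inside $Q$. Every clique lies in a bag of every tree decomposition. A graph of treewidth at most $k$ has at most $kn$ edges. For each vertex set $X$ it has a *balanced separation*, which is one with
$$|P\cap Q|\le k+1\quad\text{and}\quad |X\setminus P|,\ |X\setminus Q|\le \tfrac23|X|.$$

### 2.1 Small Space

Functions computable in para-L are closed under a constant number of compositions. The following can be computed in logspace:

- connected components [23];
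- a binary tree decomposition of constant width and logarithmic depth, for a graph of treewidth at most two [10];
- integer division, and the conversion from Chinese remainder form to binary [13];
- Boolean formulas of polynomial size for threshold functions [25].

### 2.2 Finite-State Properties

A *marked graph* is a graph with a fixed number of distinguished vertex sets. It is *$b$-boundaried* if it also has a list of $b$ distinct boundary vertices. Two such graphs whose marks agree on the boundary are *glued* by identifying their boundaries.

**Definition 2.** A property of marked graphs, possibly depending on $k$, is *finite-state* if from $k$ and a boundaried marked graph one can compute a *characteristic* such that:

1. for each $k$ and $b$ there are finitely many characteristics of $b$-boundaried graphs;
2. replacing one side of a gluing by a graph with the same characteristic does not affect the property.

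The *$q$-type* of a boundaried marked graph is the set of monadic second-order (MSO) sentences of quantifier rank at most $q$ that it satisfies. There are finitely many $q$-types for each $b$, and the $q$-type of a gluing is determined by those of its sides [7]. So an MSO formula computable from $k$ defines a finite-state property.

## 3 Register Trick

A recursion of depth $\log n$ that keeps $f(k)$ bits per level uses too much space. We will use fewer levels, and let them all do their expensive work in one register.

Given $g_0\ge2$, put
$$g=\max\{g_0,\lceil(\log n)^{\varepsilon}\rceil\},\qquad \ell=\lceil\log g+\log\log n\rceil,$$
where $\varepsilon>0$ is an absolute constant. A quantity is *small* if it is at most $(g\ell)^c$ for an absolute constant $c$ that does not depend on $\varepsilon$.

A *layered algorithm* has $O(1+\log n/\log g)$ layers of procedures. Each layer may read the input and call the layer below. All layers share an *address* of $O(\log n)$ bits. They also share a scratch area, whose size is $O(\log n)$ plus a small number, and which is empty whenever a call is made. Apart from this, each layer has $O(\ell)$ private bits. The next lemma uses the interpolation idea of Cook and Mertz [6].

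**Lemma 3.** *Suppose that a layer can obtain each of a small number of bits $x_1,\dots,x_m$ separately, restoring the address afterwards. Then it can evaluate any Boolean function $\varphi(x_1,\dots,x_m)$ that is computable in the scratch area. For suitable $\varepsilon$, a layered algorithm that does so runs in space $g_0^{O(1)}+O(\log n)$.*

*Proof.* By padding, $m$ is the same in all layers. A partial $\varphi$ is made total by clocking its computation. Take a prime $q$ with $m+1<q=O(m)$. Let $\Phi$ be the multilinear extension of $\varphi$ over $\mathbb F_q$. It can be evaluated in the scratch area by summing over $\{0,1\}^m$. For any $r\in\mathbb F_q^m$, the polynomial $a\mapsto\Phi(ar+x)$ has degree less than $q-1$ and constant term $\varphi(x)$. Hence
$$\varphi(x)=-\sum_{a\in\mathbb F_q\setminus\{0\}}\Phi(ar+x).$$

We add one shared register, with arbitrary current content $r$. For each $a$, the layer multiplies the register by $a$, adds the $x_i$ one at a time, and evaluates $\Phi$. It then subtracts the $x_i$ and divides by $a$. During calls it keeps only $a$, an index and the partial sum. The register is restored at the end. By induction, the calls that produce the $x_i$ may therefore use the same register.

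Since $\ell=O(\log g)$, there are $O(\log n+\log g)$ private bits in total. Every small quantity is $O(g^{2c})$, which is $g_0^{O(1)}+O(\log n)$ for $\varepsilon=1/(2c)$. ∎

**Lemma 4.** *Let a rooted binary tree and a finite set $\Sigma$ of states be given. For each node $t$, let a table $w_t$ assign a natural number to every choice of states for $t$ and its children. Then the sum of $\prod_t w_t$ over all assignments of states to the nodes is computable in space $|\Sigma|^{O(1)}+O(\log n)$, where $n$ is the input length.*

*Proof.* It suffices to compute the sum modulo a given prime $p\le n^{O(1)}$. Make each node and its children a clique. The resulting graph has treewidth at most two, so we can take a binary tree decomposition of constant width and depth $O(\log n)$. Assign each table to a bag containing its arguments. For a node $s$ of the decomposition and an assignment $a$ to its bag, let $W_s(a)$ be the product modulo $p$ of the tables assigned to $s$. We need $\sum_a Z_{\rm root}(a)$, where
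$$Z_s(a)=W_s(a)\prod_{s'\text{ child of }s}\ \sum_{a'\text{ consistent with }a}Z_{s'}(a')\ \bmod p.$$

Let $g_0=|\Sigma|+1$. One layer handles $\lfloor\log g\rfloor$ levels of this recurrence. It finds $s$ in the address and returns a requested bit of $Z_s(a)$.

Unroll these levels without reducing modulo $p$. This gives an integer of $2^{O(\ell)}$ bits, expressed as a polynomial in a small number of values $W_{s'}(a')$ and $Z_{s'}(a')$. Its residue modulo an $O(\ell)$-bit prime is a function of the residues of these values. Each of the latter is found with $O(\ell)$ private bits, by scanning the bits of one value. So Lemma 3 gives the residue of the integer. Converting the residues to binary and reducing modulo $p$ takes space logarithmic in $2^{O(\ell)}$, so it also fits into the private bits. ∎

With weights $0$ and $1$, the lemma evaluates in para-L any formula whose gates have fan-in at most two and whose values come from a bounded set.

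**Lemma 5.** *Fix a finite-state property, and let $B$ be one of its marks. Given a graph with the other marks and a tree decomposition of bounded width, we can decide in para-L whether some $B$ satisfies the property, and find the largest size of such a $B$.*

*Proof.* Make the decomposition binary. Regard the subgraph below a node as boundaried by the bag of that node. Include the marked graph induced on the boundary in the characteristic.

There are boundedly many ways of attaching at most two boundaried graphs to a new marked bag. Apply these operations repeatedly, keeping one representative per characteristic, until no new characteristic appears. This computes a deterministic tree automaton from $k$ and the width. By induction, the representative that it assigns to a node can replace the subgraph below that node in every gluing.

The accepting runs correspond bijectively to the sets $B$ that satisfy the property. Count each vertex at its topmost bag. Lemma 4 then computes $\sum_B z^{|B|}$ for $z=2^{n+1}$. The position of the leading digit in base $z$ is the answer. ∎

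A long cycle has no label-independent tree decomposition of bounded width. So, like the nested decompositions of [11], our decompositions have to offer alternatives.

**Definition 6.** A *choice decomposition* of $G$ is a rooted tree with bags, in which some inner nodes are *choice nodes*. Keeping any one child of every choice node, and deleting the subtrees of the others, must give a tree decomposition of $G$.

**Theorem 7.** *If a label-independent choice decomposition with bounded bags can be computed in para-L, then so can a canonical labeling.*

*Proof.* We adapt Lindell's order on trees [20]; see also [9]. Let $n'$ be the number of nodes, and let the size of a node be the number of nodes in its subtree. For a node $t$ and an ordering $\gamma$ of its bag, let $\operatorname{code}(t,\gamma)$ consist of:

1. a bit saying whether $t$ is a choice node, and the adjacency matrix of the bag in the order $\gamma$;
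2. the sorted list of the sizes of the children;
3. the sorted list of the *items* of the children.

The item of a child $s$ is its size, followed by the minimum of
$$\bigl(\{(i,j):\gamma_i=\pi_j\},\ \operatorname{code}(s,\pi)\bigr)$$
over all orderings $\pi$ of the bag of $s$. All comparisons are lexicographic.

*Comparing codes.* Let $\operatorname{cmp}(t,t')$ be the table that compares $\operatorname{code}(t,\gamma)$ with $\operatorname{code}(t',\gamma')$ for all $\gamma,\gamma'$. It has bounded size. We build a formula for it. Parts 1 and 2 are compared directly. If the lists of sizes agree, we compare the items of each size separately and combine the results.

Suppose that $t$ and $t'$ each have $m$ children of some size. For children $s$ of $t$ and $s'$ of $t'$, one unary gate applied to $\operatorname{cmp}(s,s')$ compares their items for all $\gamma,\gamma'$ at once. This suffices if $m=1$. Otherwise let $a_1\le\dots\le a_m$ and $b_1\le\dots\le b_m$ be the two lists of items. Then $a_i<b_i$ holds if and only if at least $i$ of the items $a_j$ satisfy $|\{h:b_h\le a_j\}|<i$. So Boolean formulas of total size at most $m^c$ compare the lists, for an absolute constant $c$. They do not depend on $\gamma,\gamma'$, and we apply their gates entrywise to tables.

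Let $u(j)$ bound the number of occurrences of $\operatorname{cmp}$ in the formula for nodes of size $j$. With $m_i$ children of size $i$, this number is at most $1+\sum_i m_i^c\,u(i)$, where $\sum_i im_i=j-1$. Hence we can take $u(j)=j^c$.

An occurrence is named by its pair of nodes, together with a position of $O(\log m)$ bits for each step above it that has $m\ge2$. These numbers $m$ multiply to at most $n'$. So names have $O(\log n')$ bits, and we can list the formula. Lemma 4 evaluates it.

*Labeling.* At the root, choose an ordering with least code. At each child, choose an ordering $\pi$ that attains the minimum in its item. At a choice node, keep only a child with least item. Break ties by names. The ordering at any node is found by walking down from the root, storing only the current node and ordering.

Visit the remaining nodes in preorder, with siblings sorted by items, and number the vertices as they first appear. The remaining tree is a tree decomposition. So a vertex is new exactly when it is missing from the parent bag, and every edge appears in some bag. The numbered graph is therefore determined by the least code of the root, which is an isomorphism invariant. ∎

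## 4 Arbitrary Decompositions

We construct a tree decomposition by repeatedly replacing pieces of the graph by single hyperedges. This follows the parallel reduction algorithms of Bodlaender and Hagerup [2]. Each round has to be one layer, so it must shrink the instance by a factor $g^{\Omega(1)}$ while inspecting only a small number of places.

### 4.1 Merging Hyperedges

A hypergraph $\mathcal H$ is a multiset of non-empty sets, and $V(\mathcal H)$ is their union. Its separations and tree decompositions are those of the graph in which each hyperedge is a clique. Put $\omega=3k+3$ and $\tau=2\omega+1$.

**Definition 8.** A set $X\subseteq V(\mathcal H)$ is *well-linked* in $\mathcal H$ if every separation $(P,Q)$ satisfies $|P\cap Q|\ge\min\{|X\cap P|,|X\cap Q|\}$. The hypergraph is *thin* if no well-linked set has more than $\omega$ vertices.

Let $\mathcal A\subseteq\mathcal H$. Suppose that $X$ is well-linked in $\mathcal A$ and contains all vertices that $\mathcal A$ shares with the other hyperedges. *Merging* $\mathcal A$ into $X$ replaces $\mathcal A$ by the hyperedge $X$, or by nothing if $X=\emptyset$.

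For $X\subseteq V(\mathcal A)$ and a partition of $\mathcal A$, the *border* of a part is the set of its vertices that lie in $X$ or in another part. The partition is *valid* if each border is well-linked in its part and has at most $\omega$ vertices.

The following facts are proved in the Appendix. Part (b) is a form of Korhonen's transitivity of well-linkedness [16]. The others are standard in substance; see [24, 16].

**Lemma 9.**

- (a) *The edges of a graph of treewidth at most $k$ form a thin hypergraph. A thin hypergraph has a tree decomposition with bags of size at most $\tau$.*
- (b) *Merging preserves thinness.*
- (c) *Let $\mathcal A$ be contained in a thin hypergraph and let $X\subseteq V(\mathcal A)$. Then $\mathcal A$ has a partition into at most $4|X|+1$ parts with borders of size at most $2\tau$. It also has a valid partition into at most $4^\tau(4|X|+1)$ parts.*

### 4.2 Local Rounds

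A *dart* is a pair $(x,y)$ of adjacent vertices of $G$. It belongs to the vertex $x$. Initially the darts represent the incidences between vertices and edges. After each round, a subset of them represents the incidences of the current hypergraph. Hyperedges will always have at most $\omega$ vertices.

The permutation $\eta$ cycles through the darts of each hyperedge, and $\nu$ cycles through the darts of each vertex. A *hub* is a vertex with more than $g^2$ darts. The permutation $\tilde\nu$ fixes the darts of hubs and agrees with $\nu$ elsewhere. For a word $w$ in these permutations and their inverses, $uw$ is the dart reached from $u$.

Take a small list of words of small length, computable in small space. The *view* of $u$ records how the names of the darts $uw$ compare, and which of these darts belong to the same vertex. It also records the residues of their names modulo $O(1)$ given primes of $O(\ell)$ bits. A function of $u$ is *local* if it is computable in small space from such a view. Darts in its output are given as words of the list.

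A local function may use the values of another local function at all darts of its view, since we can concatenate the words of the two lists. We nest this only a constant number of times.

**Lemma 10.** *Let $\alpha,\beta\in\{\eta,\nu,\tilde\nu\}$ act on $m$ darts. Each seed of $O(\ell)$ bits determines a small list $W$ of words in $\alpha^{\pm1},\beta^{\pm1}$, and a local function that gives each dart $u$ a center $uw$ with $w\in W$. If the graph with edges $\{u,u\alpha\}$ and $\{u,u\beta\}$ has a tree decomposition with bags of size at most $g^3$, then for some seed only $O(m/g^3)$ of its edges join darts with different centers.*

The proof is in the Appendix. A *round* takes two seeds and proceeds as follows, with ties broken by names.

1. Compute centers for $(\eta,\tilde\nu)$. The set $T$ of *terminals* consists of the hubs, and of all vertices of hyperedges that contain an end of an edge between darts with different centers.
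2. A *bridge* is a maximal set of hyperedges connected through non-terminals. Its *attachment* is the set of terminals in it.
3. Compute centers for $(\nu,\nu)$. A *block* is a maximal set of darts of one terminal with the same center. A *marker* is a dart $u$ of a terminal whose center differs from that of $u\nu$.
4. Each bridge with non-empty attachment chooses, among the blocks it meets, one that is met by the most bridges with that attachment. Bridges with the same attachment and the same choice form a *group*. A bridge with empty attachment is a group by itself.
5. For each group, with $X$ its attachment, take a valid partition with fewest parts. Merge each part into its border, keeping its least dart at each border vertex.
6. Keep each remaining marker as a hyperedge with one vertex. The kept darts of a vertex inherit their cyclic order. Those of a hyperedge are ordered by name.

Step 5 is always possible, because the partition into single hyperedges is valid. A round preserves thinness by Lemma 9(b), since step 6 adds no vertices and changes no separations.

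**Lemma 11.** *The following are local functions of a dart: the part containing it, whether it is kept, and its images under the new $\eta^{\pm1}$ and $\nu^{\pm1}$.*

*Proof.* Two darts with the same center are joined by a word $w w'^{-1}$ with $w,w'\in W$. In particular, at most $|W|$ darts share a center. A bridge is either a single hyperedge, or all its darts have the same center in step 1. So bridges and blocks are local, and hence so are groups. The partition of a group is found by exhaustive search in small space.

It remains to find the new $\nu^{\pm1}$. A non-terminal has at most $g^2$ darts. At a terminal, within $|W|$ steps in either direction we meet a marker or return to the start. So the next kept dart is at a small distance in both cases. ∎

**Lemma 12.** *There is a $g_0=2^{O(k)}$ such that, for every thin hypergraph with $m$ darts, some pair of seeds leaves at most $m/\sqrt g$ darts.*

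*Proof.* Let $g_0\ge\tau\omega$. Take a tree decomposition with bags of size at most $\tau$. Replace each bag by the darts of all hyperedges that contain a non-hub of the bag. Give each hyperedge consisting of hubs a bag of its own. This decomposes the graph of $(\eta,\tilde\nu)$ with bags of size at most $\tau g^2\omega\le g^3$. The graph of $(\nu,\nu)$ is a union of cycles. So Lemma 10 applies to both. For good seeds, the numbers of terminals, markers and blocks are all $O(m/g^2)$.

Put $\lambda=5(2\tau+4^\tau)$. We claim that any $j$ distinct non-empty attachments have a union $X$ with $j\le\lambda|X|$. Take one bridge for each attachment, and apply the first statement of Lemma 9(c) to the union of these bridges. A bridge that meets two parts contains a non-terminal border vertex, and this vertex belongs to no other bridge. The attachment of a bridge inside one part is a subset of the border of that part. Hence $j\le(4|X|+1)(2\tau+4^\tau)\le\lambda|X|$.

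By Hall's theorem, we can now assign each non-empty attachment to one of its own vertices, so that no vertex receives more than $\lambda$ attachments.

Call a pair of an attachment and a block *rich* if at least $g$ bridges with that attachment meet the block. There are at most $m/g$ rich pairs. If a bridge chooses a pair that is not rich, then none of its pairs is rich. This applies in particular to its blocks at the vertex assigned to its attachment. So the number of such bridges is at most $g\lambda$ times the number of blocks. Altogether, $O(\lambda m/g)$ groups have a non-empty attachment.

Add for each hyperedge a new vertex adjacent to its members. The resulting graph has treewidth at most $\tau$. Contracting the new vertices and non-terminals of one bridge per group shows that the incidence graph of groups and terminals is a minor of it. So the attachments of all groups have total size $O(\tau\lambda m/g)$.

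A group with empty attachment is one part and leaves no dart. By Lemma 9(c), a group with attachment $X\ne\emptyset$ leaves at most $5\cdot4^\tau\omega|X|$ darts. Including the markers, at most $2^{O(k)}m/g$ darts remain. This is at most $m/\sqrt g$ for a suitable $g_0$. ∎

**Theorem 13.** *In space $2^{O(k)}+O(\log n)$ one can either compute a tree decomposition of $G$ of width at most $9k+9$, or correctly report that the treewidth exceeds $k$.*

*Proof.* Each round is one layer, and the address holds a dart. As in Reingold's algorithm [23], a layer applies its permutations to the address in place. It obtains a bit of a view by walking along a word, reading one bit of the address, and walking back. Names are thus compared or reduced bit by bit, using $O(\ell)$ private bits. The hub test needed for $\tilde\nu$ is done in the same way. By Lemmas 3 and 11, the layer can find the word that realizes one of its own moves, and then follow it.

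For each round in turn, we try all pairs of seeds and store the first that shrinks the number of darts by a factor $\sqrt g$. If there is none, the treewidth exceeds $k$. Otherwise no dart remains after $O(1+\log n/\log g)$ rounds. The stored seeds take $O(\log n+\log g)$ bits.

The parts of all rounds form a forest. The parent of a part is the part of the next round that contains its new hyperedge. Give each part the bag of all its vertices. Every edge of $G$ lies in a part of the first round. If a part has $x$ in its border, then its parent contains $x$. Exactly one part contains $x$ outside its border, since $x$ disappears in that round. So we obtain a tree decomposition after joining the roots and adding the isolated vertices.

Each part is small. Search it exhaustively for a tree decomposition with bags of size at most $\tau$. By Lemma 9(a), this fails only if the treewidth of $G$ exceeds $k$. Add the border of the part to all these bags, and attach each child to a bag containing its hyperedge. The bags now have size at most $\tau+\omega=9k+10$. ∎

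## 5 Label-Independent Decompositions

Let $G$ have treewidth at most $k$. As in [21], we pass to the graph $H$ in which two vertices are adjacent unless at most $k$ other vertices separate them in $G$.

In a decomposition of $G$ of width at most $k$, two vertices that share no bag are separated in this way. So $H$ also has treewidth at most $k$. A separator of $G$ of size at most $k$ remains a separator in $H$. Hence any two non-adjacent vertices of $H$ are separated in $H$ by at most $k$ other vertices. We call a graph with these two properties *improved*. Its induced subgraphs are improved too.

By Theorem 13 and Lemma 5, we can compute $H$ and a decomposition of $H$ of bounded width in para-L. Put $K=(k+1)(k+6)$.

### 5.1 Sweeps

In this subsection $H$ is any improved graph. Let $L,M,R$ be disjoint vertex sets. Call $A$ *admissible* if $L\subseteq A$, $A\cap M=\emptyset$ and $N[A]\cap R=\emptyset$. If admissible sets exist, let $A$ be the least minimizer of the submodular function $|N(A)\setminus M|$ among them. Put $F(L,M,R)=N(A)\setminus M$ if this set has at most $k+1$ vertices. In all other cases put $F(L,M,R)=\emptyset$.

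**Definition 14.** The *candidates* of a vertex set $B$ are
$$\operatorname{cand}(B)=B\cap\bigcup F(L,M,R),$$
where the union is over disjoint $L,M,R\subseteq V(H)\setminus B$ with at most $K$ vertices in total.

**Lemma 15.**

- (a) *If $B'\subseteq B$, then $\operatorname{cand}(B)\cap B'\subseteq\operatorname{cand}(B')$.*
- (b) *We have $|\operatorname{cand}(B)|\le(k+1)3^{|N(B)|}$. If $N(B)$ is a clique, then $\operatorname{cand}(B)=\emptyset$.*
- (c) *Let $B$ be connected, with $|N(B)|\le K$ and $N(B)$ not a clique. Then there is a non-empty $S\subseteq\operatorname{cand}(B)$ such that each component $B'$ of $H[B\setminus S]$ has $|N(B')|\le K$.*

*Proof.* Part (a) is immediate. Write $X=N(B)$.

(b) Let $F=F(L,M,R)$ be a non-empty term of the union, with minimizer $A$. Put $A'=V(H)\setminus(N[A]\cup M)$. Consider the sets $P\subseteq B$ with no neighbor in $X\cap A'$, and put
$$D(P)=B\cap N\bigl((X\cap A)\cup P\bigr).$$
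For each such $P$, the set $(A\setminus B)\cup P$ is admissible, and its neighbors outside $M$ lie in $(F\setminus B)\cup D(P)$. For $P=A\cap B$ this set is $A$, and $D(P)=F\cap B$. By the choice of $A$, the set $A\cap B$ minimizes $|D(P)|$ and is contained in every other minimizer. So $F\cap B$ is determined by the disjoint sets $X\cap A$ and $X\cap A'$, which gives the bound.

If $X$ is a clique, one of these two sets is empty. Then $P=\emptyset$ or $P=B$ gives $D(P)=\emptyset$, and so $F\cap B=\emptyset$.

(c) We use the growing and splitting steps of [21, 24]. If $|X|\le K-k$, take non-adjacent $x,y\in X$ and $F=F(\{x\},\emptyset,\{y\})$. Since $H$ is improved, $F$ has at most $k$ vertices and separates $x$ from $y$. So it meets $B$, and $S=F\cap B$ works.

Otherwise $|X|>3k+3$. Take a balanced separation $(P,Q)$ for $X$, and put $L=X\setminus Q$, $M=X\cap P\cap Q$ and $R=X\setminus P$. The set $P\setminus Q$ is admissible, so $F=F(L,M,R)$ comes from a minimizer $A$ and has at most $k+1-|M|$ vertices. Let $S=F\cap B$. Each component $B'$ lies inside $A$ or outside $N[A]$. Its neighborhood thus misses $R$ or $L$, which gives
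$$|N(B')|\le\tfrac23|X|+k+1<|X|.$$
In particular $B'\ne B$, so $S\neq\emptyset$. ∎

**Definition 16.** Fix a *root set* $U$ of at most $K$ vertices. A *sweep* is a sequence $V(H)\setminus U=B_0\supseteq B_1\supseteq\dots\supseteq B_m$ such that, for all $i$,
$$|N(B_i)|\le K\qquad\text{and}\qquad N(B_{i+1})\cap B_i\subseteq\operatorname{cand}(B_i).$$
Its members are called *reachable*. The *rank* $\sigma(v)$ of a vertex $v\notin U$ is the largest size of a reachable $B$ with $v\in\operatorname{cand}(B)$. It is $0$ if there is no such $B$.

Suppose that $B$ is reachable and $u\in N(B)\setminus U$. Then $u$ was a candidate in the step in which it left the sweep. Therefore
$$\sigma(u)>|B|. \tag{1}$$

Different vertices may get their ranks from unrelated sweeps. The next lemma shows that all sweeps together still touch any connected set in boundedly many places. Its proof resembles the counting of important separators [22].

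**Lemma 17.** *Let $C$ be connected and let $c=(k+1)3^K$. At most $2^{cK}(K+c)$ vertices of $N[C]$ are candidates of a reachable set that contains $C$.*

*Proof.* For $Y\supseteq C$, let $Y^\circ$ be the least minimizer of $|N(\cdot)|$ among the sets between $C$ and $Y$. It is connected, since passing to the component containing $C$ creates no new neighbors.

Take a sweep with $C\subseteq B_m$, and put $P_i=B_i^\circ$. Then $|N(P_i)|\le K$. Since $P_i\cup P_{i+1}\subseteq B_i$, we have $|N(P_i\cup P_{i+1})|\ge|N(P_i)|$. Submodularity gives $|N(P_i\cap P_{i+1})|\le|N(P_{i+1})|$, and so $P_{i+1}\subseteq P_i$. If the inclusion is proper, then $|N(P_{i+1})|>|N(P_i)|$, because $P_i$ is a least minimizer. So $P_i$ changes at most $K$ times.

Put $S=N(B_{i+1})\cap P_i$. By Lemma 15(a), $S\subseteq\operatorname{cand}(P_i)$. Let $Y$ be the component of $H[P_i\setminus S]$ that contains $C$. Then $P_{i+1}\subseteq Y\subseteq B_{i+1}$, so $P_{i+1}=Y^\circ$. Thus $P_{i+1}$ is determined by $P_i$ and one of at most $2^c$ sets $S$. The choice $S=\emptyset$ leaves $P_i$ unchanged.

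All sweeps have the same $P_0$. So there are at most $2^{cK}$ possible sets $P_m$. A vertex of $N[C]\cap\operatorname{cand}(B_m)$ lies in $N(P_m)$ or, by Lemma 15(a), in $\operatorname{cand}(P_m)$. ∎

We now define a tree decomposition $\mathcal D(H,U)$ by removing vertices in order of decreasing rank. The root has bag $U$, and its children are the components of $H-U$. For any other node $C$, let $\sigma(C)$ be the largest rank in $C$.

- If $\sigma(C)=0$, then $C$ is an *open leaf*, with bag $N[C]$.
- Otherwise let $\operatorname{top}(C)$ be the set of vertices of rank $\sigma(C)$ in $C$. The bag of $C$ is $N(C)\cup\operatorname{top}(C)$, and its children are the components of $H[C\setminus\operatorname{top}(C)]$.

By induction, every vertex of $N(C)\setminus U$ has rank greater than $\sigma(C)$.

**Lemma 18.** *The property "$B$ is reachable from $U$" of graphs with marks $U,B$ is finite-state.*

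The proof is in the Appendix.

**Theorem 19.** *The decomposition $\mathcal D(H,U)$ depends label-independently on $(H,U)$ and is computable in para-L. The neighborhood of each open leaf is a clique. All other bags are bounded.*

*Proof.* The definition makes no choices. The condition $v\in\operatorname{cand}(B)$ is MSO-definable, so Lemmas 5 and 18 give the ranks. The nodes other than the root are the distinct components of the subgraphs induced by the sets $\{v:\sigma(v)\le t\}$. They are ordered by inclusion, and can be listed in logspace.

Let $\sigma(C)>0$, and let $x\notin U$ lie in the bag of $C$. Take a reachable $B$ with $x\in\operatorname{cand}(B)$ and $|B|=\sigma(x)\ge\sigma(C)$. By (1), $N(B)$ misses $C$. The connected set $C\cup\{x\}$ thus meets $B$ and avoids $N(B)$, so $C\subseteq B$. Lemma 17 bounds the number of such $x$.

Now let $C$ be an open leaf. The component of $H-U$ containing $C$ is reachable, so there is a smallest connected reachable $B\supseteq C$. Its candidates have positive rank and hence lie outside $C$. By Lemma 15(c) and minimality, $N(B)$ is a clique. So $\operatorname{cand}(B)=\emptyset$.

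We claim that all vertices of $B$ have rank $0$. Suppose that $v\in B\cap\operatorname{cand}(B_m)$ for some sweep. We have $B\subseteq B_0$. If $B\subseteq B_i$, then $N(B_{i+1})\cap B\subseteq\operatorname{cand}(B)=\emptyset$. Since $B$ is connected and $v\in B_{i+1}$, this gives $B\subseteq B_{i+1}$. Hence $B\subseteq B_m$, and $v\in\operatorname{cand}(B)$, a contradiction.

So $B$ avoids $N(C)$, which means that $B=C$. ∎

### 5.2 Root Sets

A *region* is a connected set whose neighborhood is a clique, possibly empty. Open leaves are regions, and inside them we need new root sets. Following the trade-off in [11], we allow many alternatives only if the next regions are correspondingly smaller.

Every clique is a subset of a bag of our decomposition of bounded width. So all cliques and all regions can be listed in para-L.

**Lemma 20.** *For a region $C$, one can compute in para-L a label-independent non-empty family $\mathcal Z(C)$ of non-empty subsets of $C$, each of size at most $(k+1)^2$, such that one of the following holds.*

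1. *The family has one member.*
2. *For some $m$ with $2\le m\le|C|$, it has at most $m^4$ members, and for each member $Z$ every region inside $C\setminus Z$ has at most $|C|/m$ vertices.*

*Proof.* A region of $H$ inside $C$ is also a region of $J=H[C]$, so we work in $J$. Call a set *light* if it has fewer than $|C|/2$ vertices. Call a clique $Y$ *central* if all components of $J-Y$ are light. The empty clique is not central.

*Suppose that there is a central clique.* Then any two central cliques $Y,Y'$ intersect. Otherwise the component of $J-Y$ containing $Y'$ and the component of $J-Y'$ containing $Y$ would cover $C$, although both are light.

Let $Z$ consist of the vertices that lie in at least a $1/(k+1)$ fraction of the central cliques. It is non-empty, since one central clique meets all of them. Double counting gives $|Z|\le(k+1)^2$. Take $\mathcal Z(C)=\{Z\}$.

*Suppose that there is no central clique.* We show that if two light regions $D,D'$ intersect or are adjacent, then their union is a light region. We may assume that neither contains the other. Then the clique $N(D)$ meets $D'$, so $N(D)\subseteq N[D']$. Likewise $N(D')\subseteq N[D]$. Hence $Y=N(D\cup D')$ is contained in $N(D)$, and the union is a region.

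The graph $J-N(D)$ has a component $E$ that is not light. It avoids $D$ and $Y$. If it met $D\cup D'$, it would lie inside $D'$, which is light. So $E$, $Y$ and $D\cup D'$ are disjoint. As $J$ is connected, $Y\ne\emptyset$, and therefore $D\cup D'$ is light.

Thus the maximal light regions are disjoint and non-adjacent. Let $A$ be the set of vertices outside them. We partition $C$ into *pieces*, each with a non-empty *anchor* contained in $A$. A maximal light region $D$ is a piece with anchor $N(D)$. A vertex $a\in A$ is a piece with anchor $\{a\}$.

Let $s$ be the largest size of a piece, let $m$ be the number of pieces of that size, and let $Z$ be the union of their anchors. Then $ms\le|C|$ and $1\le|Z|\le m(k+1)$. If $|Z|\le(k+1)^2$, take $\mathcal Z(C)=\{Z\}$.

Otherwise $m>k+1$, $|Z|\le m^2$, and $Z$ is not a clique. Let $\mathcal Z(C)$ consist of the non-adjacent pairs in $Z$. Let $B$ be a region that avoids such a pair. One vertex of the pair is outside the clique $N(B)$, so it lies in another component of $J-N(B)$. That component is a region that meets $A$, so it is not light. Since $N(B)\neq\emptyset$, the region $B$ is light. It therefore lies in a piece, and $|B|\le s\le|C|/m$. ∎

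**Theorem 21.** *For graphs of treewidth at most $k$, a label-independent choice decomposition with bounded bags can be computed in para-L.*

*Proof.* We define a tree for each region $C$ of $H$. Its root is a choice node with bag $N(C)$. For each $Z\in\mathcal Z(C)$ it has the subtree
$$\mathcal D\bigl(H[N[C]],\,N(C)\cup Z\bigr).$$
The root set has at most $K$ vertices. By Theorem 19, each open leaf is a region of $H$ inside $C\setminus Z$. We replace it by the tree of that region. By induction, every way of resolving the choices gives a tree decomposition of $H[N[C]]$ with root bag $N(C)$.

Join the trees of the components of $H$ under a root with empty bag. This is a label-independent choice decomposition of $H$, and hence of $G$, with bounded bags.

It remains to list its nodes. A node other than the root is determined by its depth, the choices made above it, and a vertex that lies in all the connected sets on its path from the root. From these data we can follow that path, storing only the current region, root set and node as indices into precomputed lists.

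A choice in case 1 of Lemma 20 takes no bits. A choice in case 2 takes $O(\log m)$ bits, and the next region is smaller by a factor of at least $m$. The numbers $m$ along a path therefore multiply to at most $n$. So every node has a name of $O(\log n)$ bits. We list the least name of each node, together with its bag and its parent. ∎

*Proof of Theorem 1.* The forbidden minors for treewidth at most $k$ can be computed from $k$ [19]. So this property has an MSO formula computable from $k$, and Theorem 13 and Lemma 5 decide it. We try $k=1,2,\dots$ until the test succeeds. The value found is an isomorphism invariant. Now apply Theorems 21 and 7. ∎

## Conclusion

Canonization parameterized by treewidth needs only an additive amount of space for the parameter. Our $f$ grows quickly, because of Lemma 17 and the use of MSO types, and we do not know whether it can be made polynomial. It would also be interesting to obtain the same form of space bound with rank-width, or the size of an excluded minor, as the parameter.

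## 6 Appendix

### Proof of Lemma 9

(a) Each side of a balanced separation for $X$ contains at least a third of $X$. So a well-linked $X$ has at most $3k+3$ vertices.

Now let $\mathcal H$ be thin. We show by induction on $|V'|$ that, for $X\subseteq V'\subseteq V(\mathcal H)$ with $|X|\le\omega+1$, the graph induced on $V'$ has a decomposition with bags of size at most $\tau$ and with $X$ inside one bag. This is clear if $|V'|\le\omega+1$.

Otherwise enlarge $X$ to size $\omega+1$. There is a separation $(P,Q)$ such that $S=P\cap Q$ is smaller than both $X\cap P$ and $X\cap Q$. Then $V'\cap P\ne V'$ and $|(X\cup S)\cap P|<|X|$, and likewise for $Q$. Apply induction to $V'\cap P$ with the set $(X\cup S)\cap V'\cap P$, and likewise for $Q$. Join the two results through the bag $(X\cup S)\cap V'$.

(b) Let $\mathcal H'$ arise from $\mathcal H$ by merging $\mathcal A$ into $X$, and let $Y$ be well-linked in $\mathcal H'$. Take a separation $(P,Q)$ of $\mathcal H$, say with $|X\cap Q|\le|X\cap P|$. Then $|X\cap Q|\le|P\cap Q\cap V(\mathcal A)|$.

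Put $I=V(\mathcal A)\setminus X$, $P'=(P\setminus I)\cup X$ and $Q'=Q\setminus I$. This is a separation of $\mathcal H'$, and
$$P'\cap Q'=\bigl((P\cap Q)\setminus V(\mathcal A)\bigr)\cup(X\cap Q)$$
has at most $|P\cap Q|$ vertices. Also $Y\cap P\subseteq P'$ and $Y\cap Q\subseteq Q'$. So $Y$ is well-linked in $\mathcal H$.

(c) Take a rooted decomposition of $\mathcal A$ with bags of size at most $\tau$, and assign each hyperedge to a node whose bag contains it. Mark the root and one node for each vertex of $X$, and close the marked set under lowest common ancestors. At most $2|X|+1$ nodes are marked.

Each component of unmarked nodes has one marked neighbor above it and at most one below. Each of the at most $2|X|$ components with two marked neighbors gives a part. Each marked node gives a part, together with the components adjacent only to it. Every border then lies in two marked bags. This proves the first statement.

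If a border $Y$ is not well-linked in its part, split the part along a violating separation $(P,Q)$. Both halves are non-empty, because $Y$ meets $P\setminus Q$ and $Q\setminus P$. Their borders lie in $(Y\setminus Q)\cup(P\cap Q)$ and $(Y\setminus P)\cup(P\cap Q)$, so they are smaller than $Y$. Each original part thus ends up in at most $4^\tau$ parts. A set that is well-linked in a part is well-linked in the whole thin hypergraph, so it has at most $\omega$ vertices. ∎

### Proof of Lemma 10

We use random walks, as in the partition oracles of [18]. We replace them by a short universal list of words, in the spirit of [14], and choose centers by min-hashing [4].

Put $\delta=g^{-3}$ and $s=\delta^{-8}$. The *letters* are $\alpha^{\pm1}$, $\beta^{\pm1}$ and the identity. Averages are over a uniform dart $u$ and a uniform letter $a$.

*Pieces.* Root the tree decomposition. Repeatedly take a lowest node whose subtree contains more than $s$ remaining darts, remove its bag, and set the rest of the subtree aside. This removes at most $g^3m/s=\delta^7m$ darts, and leaves components of at most $s$ darts. Call these components, and the single removed darts, *pieces*. They are used only in the analysis. A fraction $O(\delta^7)$ of the pairs $(u,a)$ leave the piece of $u$.

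*Random walks.* Let $u\circ a$ be $ua$ if this lies in the piece of $u$, and $u$ otherwise. The resulting random walk is symmetric, so it preserves the uniform distribution. Let $p_t(u)$ be its distribution after $t$ steps from $u$. Let $h_t\le\ln s$ be the average entropy of $p_t(u)$.

Since $p_{t+1}(u)$ is the mean of the distributions $p_t(u\circ a)$, the average relative entropy of $p_t(u\circ a)$ with respect to $p_{t+1}(u)$ equals $h_{t+1}-h_t$. For some $t<\delta^{-5}$ this is at most $\delta^5\ln s=O(\delta^4)$. By the inequalities of Pinsker and Jensen, the average of $\|p_t(u\circ a)-p_{t+1}(u)\|_1$ is $O(\delta^2)$. One of the letters is the identity, so the average of $\|p_t(u)-p_t(ua)\|_1$ is also $O(\delta^2)$.

*Words.* There are $2^{O(s\log s)}$ deterministic automata with $s+1$ states over the five letters. By Hoeffding's inequality there is a list of $\mu=g^{O(1)}$ words of length $t$, with $\mu\ge1/\delta$, that estimates within $\delta^2$ the fraction of words of length $t$ accepted by each such automaton. The first such list can be found by exhaustive search in small space.

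Let $\hat p(u)$ be the distribution of $uw$ for a random word $w$ of the list. Apply the property of the list to the piece of $u$, with one absorbing state for walks that leave it. On average, a walk leaves with probability $O(t\delta^7)=O(\delta^2)$. So the average of $\|\hat p(u)-p_t(u)\|_1$ is $O(\delta^2)$. Put
$$E(u)=\{(v,j):0\le j<\mu\,\hat p(u)(v)\}.$$
Then $|E(u)|=\mu$, and the average of $|E(u)\mathbin{\triangle}E(ua)|$ is $O(\delta^2\mu)$.

*Centers.* Encode $(v,j)$ as the integer $z=\mu\cdot\operatorname{name}(v)+j$. Choose a random prime $q$ between $(\mu\log n)^c$ and twice that number, for a large absolute constant $c$. Choose random $b_1,b_2\in\mathbb F_q$. Call $(v,j)$ *sampled* if
$$(b_1z+b_2)\bmod q<q/(\delta\mu).$$
The center of $u$ is the dart in the least sampled pair of $E(u)$, or $u$ itself if there is none. It is a local function. The list $W$ consists of our $\mu$ words and the empty word. The seed $(t,q,b_1,b_2)$ has $O(\ell)$ bits.

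Each pair is sampled with probability $\Theta(1/(\delta\mu))$. The difference of two codes has $O(\log n+\log\mu)$ prime divisors. So with probability $1-O(\delta)$ the codes in $E(u)$ are distinct modulo $q$, and then they are sampled pairwise independently. By Chebyshev's inequality, $E(u)$ contains no sampled pair with probability $O(\delta)$.

On average, $E(u)\mathbin{\triangle}E(ua)$ contains a sampled pair with probability $O(\delta)$. If neither event occurs, then $u$ and $ua$ have the same center. So for some seed only $O(\delta m)$ edges join darts with different centers. ∎

### Proof of Lemma 18

Candidates and sweeps are defined in every graph. We use the typical sequences of Bodlaender and Kloks [3, Section 3] in the following form. There is a computable map $\operatorname{typ}$ with finite range on the non-empty sequences over $\{0,\dots,K\}$. If $\operatorname{typ}(a)=\operatorname{typ}(a')$, then by repeating entries the two sequences can be stretched to the same length so that $a'\le a$ entrywise.

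Let $H$ be glued from $H_1$ and $H_2$ along the boundary $Y$. Let $q$ be the quantifier rank of an MSO formula saying that $L,M,R$ are disjoint, have at most $K$ vertices in total, and satisfy $u\in F(L,M,R)$.

A *chain* in $H_j$ is a non-increasing sequence of sets $B_i$ from $V(H_j)\setminus U$ to $B\cap V(H_j)$, whose *loads* $|N(B_i)\setminus Y|$ are at most $K$. Its *supply* at time $i$ is the set of $q$-types of $H_j$ marked with triples $L,M,R$ that avoid $B_i$. In the step from $i$ to $i+1$, each vertex $u\in(N(B_{i+1})\cap B_i)\setminus Y$ makes a *request*. This is defined like the supply at time $i$, with $u$ marked as well.

Take a chain on each side, agreeing on $Y$, and consider the union of their sets at time $i$. Whether such a vertex $u$ is a candidate of the union depends only on its request and on the supply of the other side. If it is, we say that the supply *meets* the request. Every larger supply then meets it too. Whether a vertex of $Y$ is a candidate depends only on the two supplies.

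The *signature* of a chain at time $i$ consists of:

- the set $B_i\cap Y$;
- the set of vertices of $Y$ with a neighbor in $B_i$;
- the supply;
- the set of all requests made in earlier steps.

Supplies only grow. Hence two chains of equal length unite to a sweep of $H$, having these chains as its restrictions, if and only if the following hold at all times $i$.

1. They agree on $Y$.
2. The two loads, plus the number of vertices of $Y$ in the neighborhood of the union, add up to at most $K$.
3. Each vertex of $Y$ that passes from the union into its neighborhood in the next step is a candidate.
4. Each request in one signature at time $i+1$ is met by the other supply at time $i$.

These conditions involve only signatures and loads, and they remain true if loads decrease.

Each component of the signature is monotone along a chain. So each of the finitely many signatures occupies at most one interval of time. The *profile* of a chain lists its signatures in order, each with the value of $\operatorname{typ}$ on the loads of its interval. There are finitely many profiles, and repeating a set in a chain does not change its profile. Let the characteristic of $H_j$ be the set of profiles of its chains, together with the marks on $Y$. It is computable, since chains without repetitions suffice.

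Let $H_1'$ have the same characteristic as $H_1$, and take a sweep of $H$ that ends in $B$. Choose a chain in $H_1'$ with the same profile as the restriction of the sweep to $H_1$. Within each interval, repeat sets in this chain and in the sweep, until the chain has at every time the same signature as the restriction and no larger load. Conditions 1–4 then hold for this chain and the restriction to $H_2$. So $B$ is reachable in the gluing of $H_1'$ and $H_2$. The converse is symmetric. ∎
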